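\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Nhbd}{\mathcal{N}}
\newcommand{\0}{\mathfrak{o}}
\newcommand{\Xb}{\overline{X}{}}
\DeclareMathOperator{\depth}{depth}

\title{Conical Limit Points and Domains of Discontinuity in the Morse Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garcia characterized stable subgroups as the finitely generated subgroups whose Morse limit set is nonempty, compact and conical. We prove a form of this theorem for every proper action on a proper geodesic space, with no hypothesis on the group or its limit set. All limit points are conical exactly when the orbit is quasiconvex with respect to each Morse gauge, and exactly when the action on the domain of discontinuity is cocompact stratum by stratum. This answers a question of Garcia. For subgroups of finitely generated groups, one non-conical limit point forces a continuum of them. We also show that a Morse limit set is either compact or meagre in itself, and deduce sharper criteria for stability.
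\end{abstract}

\maketitle

\section{Introduction}

Convex cocompactness of a Kleinian group can be read from its orbits, from its convex hull, from its limit points, or from its domain of discontinuity.

\begin{thm}[see \cite{BM,Mar,Swe}]\label{classical}
Let $H<\mathrm{Isom}(\mathbb H^3)$ be discrete and non-elementary, with limit set $\Lambda H$ and domain of discontinuity $\Omega$. The following are equivalent:
\begin{enumerate}
\item The orbits of $H$ are quasiconvex.
\item The convex hull of $\Lambda H$ has compact quotient.
\item All points of $\Lambda H$ are conical.
\item $\mathbb H^3\cup\Omega$ has compact quotient.
\end{enumerate}
\end{thm}

Swenson \cite{Swe} extended these equivalences to Gromov hyperbolic spaces. Farb--Mosher \cite{FM} and Kent--Leininger \cite{KeL} developed their analogues for mapping class groups. In an arbitrary group, the role of (1) is played by the \emph{stability} of Durham and Taylor \cite{DT}, and the role of the sphere at infinity by the \emph{Morse boundary} $\partial X$ of Cordes \cite{Cor}. Cordes and Durham \cite{CD} found the counterpart of (2), and Garcia found the counterpart of (3).

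\begin{thm}[\cite{Gar}]\label{garcia}
Let $H$ be an infinite, finitely generated group acting properly by isometries on a proper geodesic space $X$. Then the orbit map is a stable embedding if and only if the limit set $\Lambda H\subseteq\partial X$ is nonempty and compact and all its points are conical. The same holds with ``horospherical'' in place of ``conical''.
\end{thm}

Compactness confines $\Lambda H$ to a single Morse stratum, which is a hyperbolic space. Theorem \ref{garcia} therefore says nothing about the many subgroups with non-compact limit set. It also has no counterpart of (4), and \cite[Open Question 1]{Gar} asks whether one exists.

Our main theorem generalizes all four items of Theorem \ref{classical}, without compactness or finite generation. Fix a basepoint $\0\in X$. Give $\Xb=X\cup\partial X$ the direct limit topology, and put $\Omega=\partial X\setminus\Lambda H$. An action is \emph{uniformly proper} if $\sup_{x\in X}\#\{h:d(x,hx)\le r\}<\infty$ for every $r$. For instance, any subgroup of a finitely generated group acts uniformly properly on the Cayley graph of that group.

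\begin{thm}\label{main}
Let $H$ be a group acting properly by isometries on a proper geodesic space $X$. The following are equivalent:
\begin{enumerate}
\item $H$ is \emph{Morse quasiconvex}: for every Morse gauge $N$ there is $R$ such that every $N$-Morse geodesic segment with endpoints in $H\0$ lies in $\Nhbd_R(H\0)$.
\item For every compact $C\subseteq\Lambda H$, the weak convex hull of $C\cup\{\0\}$ lies in a bounded neighborhood of $H\0$.
\item Every point of $\Lambda H$ is conical.
\item The action on $X\cup\Omega$ is \emph{stratumwise cocompact}: for every compact $C\subseteq\Xb$ there is a compact $K\subseteq X\cup\Omega$ with $C\setminus\Lambda H\subseteq HK$.
\end{enumerate}
When they hold, $\Lambda H$ is closed. The action on $X\cup\Omega$ is properly discontinuous in any case. If the action on $X$ is uniformly proper, then (1)--(4) are also equivalent to:
\begin{enumerate}
\item[(5)] Fewer than $2^{\aleph_0}$ points of $\Lambda H$ are non-conical.
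\end{enumerate}
\end{thm}

If $X$ is hyperbolic then $\Xb$ is compact, and (4) is ordinary cocompactness. If $X$ is not hyperbolic, no stable group is cocompact on $X\cup\Omega$ in the ordinary sense (Remark \ref{honest}).

Stability amounts to Morse quasiconvexity together with a common Morse gauge for the whole orbit. Our second theorem shows that a common gauge already follows from much weaker conditions than compactness. The Morse boundary has two standard topologies: the direct limit topology, and the coarser one of Cashen and Mackay \cite{CM}. We call $\Lambda H$ \emph{non-meagre} if, in at least one of these, it is not meagre in itself. Such a limit set is in particular nonempty. An \emph{accumulation ray} is a geodesic ray which is a limit of segments from $\0$ to points of $H\0$.

\begin{thm}\label{dichotomy}
Let $H$ act properly by isometries on a proper geodesic space, with $\Lambda H\ne\emptyset$. The following are equivalent:
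\begin{enumerate}
\item $H\0$ lies in a single Morse stratum.
\item $\Lambda H$ is compact in the direct limit topology.
\item $\Lambda H$ is non-meagre.
\item Every accumulation ray is Morse.
\end{enumerate}
\end{thm}

Together the two theorems give the following strengthening of Theorem \ref{garcia}, whose item (5) answers Garcia's question.

\begin{thm}\label{stability}
Let $H$ be an infinite group acting properly by isometries on a proper geodesic space $X$. The following are equivalent:
\begin{enumerate}
\item $H$ is finitely generated and the orbit map is a stable embedding.
\item Every accumulation ray is Morse and has a conical endpoint.
\item $\Lambda H$ is non-meagre and all its points are conical.
\item $\Lambda H$ is non-meagre and all its points are horospherical.
\item $\Lambda H$ is non-meagre and the action on $X\cup\Omega$ is stratumwise cocompact.
\end{enumerate}
For uniformly proper actions, (3) may be weakened to allow fewer than $2^{\aleph_0}$ non-conical points.
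\end{thm}

\begin{remark}
The main implication is $(3)\Rightarrow(1)$ of Theorem \ref{main}, proved in Theorem \ref{escape}. The arguments of \cite{Swe,Gar} take a limit of shortest paths from the orbit to distant points of the hull, and obtain a non-horospherical limit point. Without compactness there may be no such point (Example \ref{horoexample}). We instead splice translates of pieces of Morse geodesics into a ray that escapes the orbit. Because the lengths of the pieces grow geometrically, the ray is Morse even when $X$ lacks the local-to-global property of \cite{RST}. Item (5) of Theorem \ref{main} is treated in Proposition \ref{continuum} and Lemma \ref{stabilizer}, and the remaining implications in Section 4. Theorems \ref{dichotomy} and \ref{stability} are proved in Section 5.
\end{remark}

Several earlier results lie close to ours. Bishop \cite{Bis} proved that geometrically infinite Kleinian groups have uncountably many non-conical limit points. This was extended to pinched negative curvature by Kapovich and Liu \cite{KaL}, and to proper hyperbolic spaces by Yang and Yang \cite{YY}. The idea in Proposition \ref{continuum} of branching along an escaping ray is Bishop's. Thus Theorem \ref{main} is essentially known when $X$ is hyperbolic, and our contribution is the general case. For a group acting on its own Cayley graph, the equivalence of (1), (2) and (4) in Theorem \ref{dichotomy} is contained in \cite[Theorem 10.1]{CM}, and \cite[Proposition 10.2]{CM} is a partial result on compact limit sets. Abbott and Zbinden \cite{AZ} also concatenate infinitely many uniformly Morse segments without a local-to-global hypothesis, placing translates of them along one Morse quasi-geodesic in a Cayley graph. Our concatenation must in addition escape an orbit and end in its limit set.

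\subsection{Applications}
In Section 6 we show that the Morse boundary of a non-hyperbolic group is meagre in itself. We also weaken both hypotheses in Garcia's criterion for convex cocompactness in mapping class groups, and give examples showing that our hypotheses are needed.

\section{Background}

Throughout, $X$ is a proper geodesic space with basepoint $\0$. The group $H$ acts on $X$ by isometries and properly, meaning that $\{h:d(\0,h\0)\le r\}$ is finite for each $r$. Balls $B_r(p)$ and neighborhoods $\Nhbd_r(A)$ are closed, and $[x,y]$ denotes a geodesic from $x$ to $y$. The Gromov product
\[(x\cdot z)_p=\tfrac12\big(d(x,p)+d(z,p)-d(x,z)\big)\]
is at most $d(p,[x,z])$. It does not increase when $x$ and $z$ move toward $p$ along geodesics. We write
\[\depth(x)=d(x,H\0).\]
This function is $1$-Lipschitz and $H$-invariant. A set has depth at least (or at most) $R$ if all its points do.

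\subsection{Morse geodesics and detours}

Paths are parametrized by arc length. For an integer $\lambda\ge1$, a \emph{$\lambda$-path} is a path in which every subpath, with endpoints $p$ and $q$ say, has length at most $\lambda d(p,q)+\lambda$. Each $\lambda$-path is a $(\lambda,1)$-quasi-geodesic. Conversely, every $(K,C)$-quasi-geodesic segment is at bounded Hausdorff distance from a $\lambda$-path with the same endpoints, with $\lambda$ and the bound depending only on $K,C$ \cite[III.H.1.11]{BH}.

\begin{lemma}\label{three}
Let $\tau$ be a geodesic, and let $u,v\in\tau$ be nearest points to $x,y\in X$. Put $K=\max\{d(x,u),d(y,v)\}$. If $y=v$, or if $d(x,y)\ge5K$, then $[x,u]*[u,v]*[v,y]$ is a $3$-path, where $[u,v]\subseteq\tau$.
\end{lemma}

\begin{proof}
For $p\in[x,u]$ and $q\in\tau$ we have $d(p,u)\le d(p,q)$, so $d(u,q)\le 2d(p,q)$. The other end is symmetric. If $d(x,y)\geq 5K$, a subpath from $p\in[x,u]$ to $q\in[v,y]$ has length at most $d(x,y)+4K\le3(d(x,y)-2K)\le3d(p,q)$.
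\end{proof}

A geodesic $\gamma$ is \emph{Morse}, with gauge $M$, if every $(K,C)$-quasi-geodesic with endpoints on $\gamma$ lies in $\Nhbd_{M(K,C)}(\gamma)$. We shall measure this property one scale at a time, using the characterization by superlinear divergence from \cite{ACGH}. The results of this subsection and the next are quantitative forms of known facts \cite{ACGH,Cor}. We include proofs because the dependence of the constants matters later.

\begin{defn}
An \emph{$(L,r)$-detour} of a geodesic $\gamma$ about $z\in\gamma$ is a path of length less than $Lr$ which misses $B_r(z)$ and has its endpoints on $\gamma$, on opposite sides of $z$. For an integer $L\ge1$, let $\mu_L(\gamma)$ be the supremum of the $r$ for which $\gamma$ has an $(L,r)$-detour, or $0$ if there are none.
\end{defn}

The number $\mu_L(\gamma)$ is nondecreasing in $L$, is at most half the length of $\gamma$, and does not increase on passing to a subsegment. A detour of $\gamma$ can be extended slightly to a detour of any sufficiently close geodesic. Hence the condition $\mu_L\le D$ passes to locally uniform limits.

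\begin{lemma}\label{transfer}
Suppose a geodesic $\tau$ is the union of two subintervals, lying in the $\delta$-neighborhoods of geodesics $\sigma_1$ and $\sigma_2$ respectively. Then $\mu_L(\tau)\le\max\{10\delta,\,4\mu_{12L}(\sigma_1),\,4\mu_{12L}(\sigma_2)\}$.
\end{lemma}

\begin{proof}
Take an $(L,r)$-detour about $\tau(s)$ with $r>10\delta$. One of $\tau[s-r,s]$ and $\tau[s,s+r]$ lies in some $\Nhbd_\delta(\sigma_i)$. Call its endpoints $a,b$ and its midpoint $m$. Extending the detour along $\tau$ gives a path from $a$ to $b$ of length less than $2Lr$, at distance at least $r/2$ from $m$.

Choose $a',m',b'\in\sigma_i$ within $\delta$ of $a,m,b$. Then $d(a',b')>0.8r$, while $d(a',m')$ and $d(m',b')$ are less than $0.7r$. So $m'$ lies between $a'$ and $b'$. Adding $[a',a]$ and $[b,b']$ gives a path of length less than $3Lr$ at distance at least $r/2-2\delta>r/4$ from $m'$. This is a $(12L,r/4)$-detour of $\sigma_i$.
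\end{proof}

The next proof adapts that of the classical Morse lemma \cite[III.H.1.7]{BH}.

\begin{lemma}\label{fellow}
For all $\lambda,D$ there is $\delta(\lambda,D)$ with the following property. Let $P,Q$ be $\lambda$-paths with the same endpoints. Suppose every subpath of $P$, of length $\ell$ say, contains a geodesic subpath $\sigma$ of length at least $\ell/4$ with $\mu_{400\lambda^3}(\sigma)\le D$. Then $d_{Haus}(P,Q)\le\delta(\lambda,D)$.
\end{lemma}

\begin{proof}
Let $z=P(s)$ be a point of $P$ farthest from $Q$. Put $\rho=d(z,Q)$, and suppose $\rho>16\lambda$. The subpath $P[s-\rho/2,s+\rho/2]$ contains a geodesic $\sigma$ as in the hypothesis, of length at least $\rho/4$. Its midpoint $m$ satisfies $d(m,Q)\ge\rho/2$.

Let $y^\pm=P(s\pm4\lambda\rho)$, or the corresponding endpoint of $P$ if this is undefined. Join $y^\pm$ to a nearest point of $Q$. Either this segment is trivial, or $d(y^\pm,z)\ge4\rho-1\ge3\rho$ and the segment stays at distance at least $\rho$ from $m$.

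Now travel from the first endpoint of $\sigma$ back along $P$ to $y^-$, across to $Q$, along $Q$, across to $y^+$, and back along $P$ to the last endpoint of $\sigma$. The length of this path is at most
\[8\lambda\rho+2\rho+\lambda(8\lambda\rho+2\rho)+\lambda\le21\lambda^2\rho.\]
Its parts in $P$ stay at distance at least $\rho/(8\lambda)-1>\rho/(16\lambda)$ from $m$. So it is a $(400\lambda^3,\rho/(16\lambda))$-detour of $\sigma$. Thus in all cases $\rho\le\rho_0:=16\lambda\max\{1,D\}$.

Given $t$, connectedness of $P$ yields a point of $P$ within $\rho_0$ of both $Q(t^-)$ and $Q(t^+)$, for some $t^-\le t\le t^+$. Then $t^+-t^-\le2\lambda\rho_0+\lambda$, so $d(Q(t),P)\le(2\lambda+1)\rho_0+\lambda$.
\end{proof}

\begin{prop}\label{gauges}
A family of geodesics has a common Morse gauge if and only if each $\mu_L$ is bounded on the family.
\end{prop}

\begin{proof}
Bounds on the $\mu_L$ give a gauge, by Lemma \ref{fellow} applied to subsegments $P$ of the geodesics.

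Conversely, let $\gamma$ have gauge $M$ and an $(L,r)$-detour about $z$, with endpoints $a,b$. Define the cost of a path to be its length plus $L$ times the length it spends in $B_r(z)$. Choose a path $q$ from $a$ to $b$ whose cost is less than $Lr$ and within $1$ of the infimum. Comparing subpaths with geodesics shows that $q$ is an $(L+1)$-path. It misses $B_{r/2}(z)$, since otherwise its cost would be at least $Lr$.

On the other hand, $q\subseteq\Nhbd_m(\gamma)$ for $m=M(L+1,1)$. By connectedness, some point of $q$ is within $m$ of both halves of $\gamma$ determined by $z$, and hence within $2m$ of $z$. So $r\le4m$.
\end{proof}

From now on a \emph{gauge} is a function $N\colon\mathbb N\to[1,\infty)$, and $\gamma$ is \emph{$N$-Morse} if $\mu_L(\gamma)\le N(L)$ for all $L$. By Proposition \ref{gauges}, this changes none of the statements in the introduction. With this convention, subsegments and limits of $N$-Morse geodesics are $N$-Morse, as are all segments of length at most $2$.

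\subsection{Polygons and rays}

Put $L_0=400\cdot3^3$. A geodesic polygon is \emph{$\delta$-slim} if each side lies in the $\delta$-neighborhood of the union of the others. Sides may be degenerate.

\begin{lemma}\label{polygon}
\begin{enumerate}
\item[(a)] For all $k,D$ there is $D'$ such that, for each $L\ge L_0$, if all but one side of a geodesic $k$-gon have $\mu_{12^kL}\le D$, then the remaining side has $\mu_L\le D'$.
\item[(b)] For all $k,N$ there are $N'\ge N$ and $\delta$ such that, if all but one side of a geodesic $k$-gon are $N$-Morse, then the remaining side is $N'$-Morse and the polygon is $\delta$-slim.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a triangle in which $[x,y]$ and $[x,z]$ have $\mu_{12L}\le D$, where $L\ge L_0$. Let $c\in[y,z]$ be nearest to $x$, and put $\delta=\delta(3,D)$. By Lemmas \ref{three} and \ref{fellow}, the paths $[x,c]*[c,y]$ and $[x,c]*[c,z]$ are within Hausdorff distance $\delta$ of $[x,y]$ and $[x,z]$ respectively. So the triangle is $2\delta$-slim, and Lemma \ref{transfer} gives $\mu_L([y,z])\le\max\{10\delta,4D\}$. Both statements follow by cutting the polygon into triangles along the diagonals from one end of the remaining side.
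\end{proof}

\begin{lemma}\label{rays}
For each $N$ there are $c$ and $N'$ such that the following hold for every $N$-Morse geodesic $\alpha$.
\begin{enumerate}
\item[(a)] If $\beta$ is a geodesic with $\beta(0)=\alpha(0)$ and $d(\alpha(t),\beta)\le K$, then $d(\alpha(s),\beta(s))\le c$ for $0\le s\le t-K$. In particular, if $\alpha,\beta$ are asymptotic rays from the same point, then this holds for all $s$, and $\beta$ is $N'$-Morse.
\item[(b)] If $\alpha,\beta$ are any asymptotic rays, there is $\tau\in\mathbb R$ with $d(\beta(t),\alpha(t+\tau))\le c$ for all large $t$.
\item[(c)] If the two ends of a geodesic line are asymptotic to $N$-Morse rays $\alpha,\beta$ from $\0$, then the line lies in $\Nhbd_c(\alpha\cup\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=\delta(3,N(L_0))$.

(a) Let $u\in\beta$ be nearest to $\alpha(t)$, so that $d(\beta(0),u)\ge t-K$. By Lemmas \ref{three} and \ref{fellow}, the part of $\beta$ before $u$ lies in $\Nhbd_\delta(\alpha)$. This gives the bound $2\delta$. The last assertion follows from Lemma \ref{transfer}.

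(b) Apply Lemmas \ref{three} and \ref{fellow} to the nearest points on $\beta$ to $\alpha(0)$ and $\alpha(t)$, and let $t\to\infty$. This shows that some subray $\beta[s,\infty)$ lies in $\Nhbd_\delta(\alpha)$. Choose $\tau$ with $d(\beta(s),\alpha(s+\tau))\le\delta$. For large $t$, the point $\beta(t)$ is within $\delta$ of some $\alpha(t')$ with $t'>s+\tau$, and then $|t'-t-\tau|\le2\delta$.

(c) By Lemma \ref{polygon}, the segments $[\alpha(t),\beta(t)]$ are uniformly Morse and uniformly close to $\alpha\cup\beta$. Apply Lemmas \ref{three} and \ref{fellow} to the nearest points on the line to $\alpha(t)$ and $\beta(t)$, and let $t\to\infty$.
\end{proof}

Lemma \ref{polygon}(b) remains true when two consecutive sides are asymptotic rays. Indeed, one of the two is $N$-Morse, so by Lemma \ref{rays}(b) we can truncate them arbitrarily far out with a new side of length at most $c$.

\subsection{The Morse boundary and limit sets}

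The Morse boundary $\partial X$ is the set of asymptotic classes of Morse rays. Any $x\in X$ is joined to any $\alpha(\infty)\in\partial X$ by a Morse ray, obtained as a limit of segments $[x,\alpha(t)]$.

Regard a segment as an eventually constant map on $[0,\infty)$. Then the $N$-Morse segments and rays from $\0$ form a compact metrizable space. By Lemma \ref{rays}(a), having the same endpoint is a closed equivalence relation on it. The quotient $\Xb^N$ is therefore compact and metrizable, and we call it the \emph{$N$-stratum} (compare \cite{CH}). Thus $x_n\to x$ in $\Xb^N$ exactly when every subsequential limit of $N$-Morse geodesics $[\0,x_n]$ ends at $x$.

We give $\Xb=X\cup\partial X=\bigcup_N\Xb^N$ the direct limit topology, which restricts on $\partial X$ to the topology of \cite{Cor}. By Lemmas \ref{polygon} and \ref{rays}, \emph{all} geodesics from $\0$ to points of a given stratum are uniformly Morse. Isometries of $X$ act on $\Xb$ by homeomorphisms and carry each stratum into another. Convergence below always takes place within some stratum.

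\begin{lemma}\label{converge}
\begin{enumerate}
\item[(a)] Let $x_n,y_n$ lie in a common stratum, with $x_n\to\xi\in\partial X$. If there are points $p_n\in[\0,x_n]$ with $d(\0,p_n)\to\infty$ and $d(p_n,[\0,y_n])$ bounded, then $y_n\to\xi$.
\item[(b)] If $N$-Morse geodesics $\sigma_n$, starting anywhere, converge to a ray $\alpha$, then their terminal endpoints converge to $\alpha(\infty)$.
\item[(c)] Every compact subset of $\Xb$ lies in a stratum.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{rays}(a).

For (b), the points $\sigma_n(0)$ are bounded. By Lemma \ref{polygon}, the terminal endpoints $y_n$ lie in a common stratum, and $\sigma_n$ is uniformly close to $[\0,y_n]$. Apply (a) with $x_n=\alpha(\infty)$.

For (c) we argue as in \cite[Lemma 4.1]{CD}. A set lying in no stratum contains points $x_n$ with $\mu_L([\0,x_n])\to\infty$ for some $L$. Each stratum contains only finitely many of them, so they form an infinite closed discrete set.
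\end{proof}

\begin{defn}[\cite{CD,Gar}]
The \emph{limit set} $\Lambda H$ consists of the points of $\partial X$ that are limits, within some stratum, of points of $H\0$. It is $H$-invariant. The \emph{weak convex hull} of $A\subseteq\Xb$ is the union of all geodesics with both ends in $A$. A point $\alpha(\infty)\in\partial X$ is
\begin{itemize}
\item \emph{conical} if $\liminf_{t\to\infty}\depth(\alpha(t))<\infty$;
\item \emph{horospherical} if $t-\depth(\alpha(t))\to\infty$.
\end{itemize}
\end{defn}

Neither condition depends on the ray $\alpha$. The function $t-\depth(\alpha(t))$ is nondecreasing, so conical points are horospherical. By Lemma \ref{rays}(b), our definition of conical agrees with that of \cite{Gar}. A point that is horospherical in the sense of \cite{Gar} is horospherical in ours, since an orbit point in the horoball about $\alpha|_{[a,\infty)}$ forces $\depth(\alpha(t))\le t-a+O(1)$ for large $t$.

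\begin{defn}[\cite{DT,CD}]
For finitely generated $H$, the orbit map is a \emph{stable embedding} if it is a quasi-isometric embedding and there is $N$ such that any two points of $H\0$ are joined by an $N$-Morse geodesic.
\end{defn}

\begin{lemma}\label{stablelemma}
If $H$ is finitely generated and the orbit map is a quasi-isometric embedding, then $H$ is Morse quasiconvex. Moreover, $H$ is finitely generated with stable orbit map if and only if $H$ is Morse quasiconvex and $H\0$ lies in a stratum.
\end{lemma}

\begin{proof}
In the first case, geodesics in $H$ give uniform quasi-geodesics of bounded depth between orbit points, and Lemma \ref{fellow} applies. This also proves ``only if''.

Conversely, suppose $H$ is Morse quasiconvex and $H\0$ lies in a stratum. Then all segments $[\0,h\0]$ are uniformly Morse, so they have depth at most some $R$. Subdividing $[\0,h\0]$ writes $h$ as a product of at most $d(\0,h\0)+1$ elements of the finite set $\{g:d(\0,g\0)\le2R+1\}$. Hence this set generates $H$, and the orbit map is a stable embedding.
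\end{proof}

\section{Non-conical limit points in the Morse boundary}

In this section we construct non-conical limit points for a group that is not Morse quasiconvex. Repeated use of Lemma \ref{polygon} would worsen the gauge at each step, so we first show how to concatenate arbitrarily many segments at a fixed cost.

\begin{defn}
An \emph{$(N,B)$-chain} is a finite or infinite sequence $x_0,x_1,\dots$, together with $N$-Morse segments $[x_{k-1},x_k]$ of lengths $\ell_k$, such that $\ell_1>0$ and:
\begin{enumerate}
\item[(i)] $(x_{k-1}\cdot x_{k+1})_{x_k}\le B$ at every interior vertex;
\item[(ii)] $\ell_{k+1}\ge4\ell_k$, unless $[x_k,x_{k+1}]$ is the last segment.
\end{enumerate}
We identify the chain with the concatenation of its segments.
\end{defn}

\begin{lemma}\label{chain}
For all $N,B$ there are $\lambda,N',\delta$ such that every finite $(N,B)$-chain $P$ is a $\lambda$-path, and every geodesic $\tau$ joining its ends is $N'$-Morse with $d_{Haus}(P,\tau)\le\delta$.
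\end{lemma}

\begin{proof}
Consider a subpath from $p$ to $q$ of length $\ell$. If it meets at most two segments, then $d(p,q)\ge\ell-2B$ by (i), and half of it lies in one segment.

Otherwise $q\in[x_{j-1},x_j]$ for some $j$, and the subpath contains $[x_{j-2},x_{j-1}]$. Let $E$ be its length before $x_{j-2}$ and $F$ its length after. By (ii), $E\le\ell_{j-1}/3\le F/3$. Hence
\[d(p,q)\ge F-2B-E\ge\ell/2-2B,\]
and one of the last two segments contains a part of the subpath of length at least $F/2\ge\ell/4$.

Thus $P$ is a $\lambda$-path with $\lambda=\max\{2,\lceil4B\rceil\}$, and $P$ satisfies the hypothesis of Lemma \ref{fellow} for every $\lambda'\geq\lambda$, with $D=N(400\lambda'^3)$. That lemma gives $\delta$.

Now let $Q$ be a $\lambda''$-path with endpoints on $\tau$. Join its ends to $P$ by segments of length at most $\delta$, and apply Lemma \ref{fellow} to the resulting path and the corresponding subpath of $P$. This shows that $Q$ lies in a neighborhood of $P$, hence of $\tau$, whose size depends only on $\lambda'',N,B$. Proposition \ref{gauges} gives $N'$.
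\end{proof}

\begin{prop}\label{chainray}
Let $x_0,x_1,\dots$ be an infinite $(N,B)$-chain. Suppose that for each $k\ge1$ there is $y_k\in H\0$ such that $x_0,\dots,x_k,y_k$ is an $(N,B)$-chain. Then there is an $N'$-Morse ray $\beta$ from $x_0$ within Hausdorff distance $\delta$ of the infinite chain, with $\beta(\infty)\in\Lambda H$. Here $N',\delta$ depend only on $N,B$. If the minimal depth of $[x_k,x_{k+1}]$ tends to infinity, then $\beta(\infty)$ is not conical.
\end{prop}

\begin{proof}
The finite chains are $\lambda$-paths, so $d(x_0,[x_k,y_k])\to\infty$. Let $\beta$ be a subsequential limit of the segments $[x_0,y_k]$. By Lemma \ref{chain}, it is $N'$-Morse and within Hausdorff distance $\delta$ of the infinite chain. By Lemma \ref{converge}(b), $\beta(\infty)\in\Lambda H$. As $t\to\infty$, the point $\beta(t)$ is within $\delta$ of segments whose index tends to infinity. This gives the last assertion.
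\end{proof}

We can now prove $(3)\Rightarrow(1)$ of Theorem \ref{main}. The idea is to record the last time a long excursion crosses each depth. Either these times stay boundedly far apart, and a limit of excursions escapes, or they drift apart, and we splice the excursions into a chain.

\begin{thm}\label{escape}
If $H$ is not Morse quasiconvex, then $\Lambda H$ contains a non-conical point.
\end{thm}

\begin{proof}
There are a gauge $N$ and $N$-Morse segments $\sigma_n$, with endpoints in $H\0$, such that $\depth(\sigma_n(m_n))\ge n$ for some $m_n$. For an integer $1\le R\le n$, let $t_{n,R}$ be the last time in $[0,m_n]$ at which $\sigma_n$ has depth $R$. Then $\sigma_n[t_{n,R},m_n]$ has depth at least $R$ and length at least $n-R$, and $t_{n,R}$ increases with $R$. Choose $g_{n,R}\in H$ moving $\sigma_n(t_{n,R})$ into $B_R(\0)$, and define
\[\sigma_{n,R}(t)=g_{n,R}\,\sigma_n(t_{n,R}+t),\qquad t\ge0.\]
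This is an $N$-Morse segment ending in $H\0$. After passing to a diagonal subsequence, we may assume for every $R$ that $\sigma_{n,R}$ converges to a ray $\alpha_R$, and that $t_{n,R+1}-t_{n,R}$ has a limit in $[1,\infty]$. By Lemma \ref{converge}(b), $\alpha_R(\infty)\in\Lambda H$.

\emph{Case 1: these limits are finite for all $R\ge R_0$.} For each $R\ge R_0$, the differences $t_{n,R}-t_{n,R_0}$ are bounded by some $S_R$. If $t\ge S_R$ and $n$ is large, then $t_{n,R}\le t_{n,R_0}+t\le m_n$. Hence $\depth(\alpha_{R_0}(t))\ge R$ for all $t\ge S_R$, and $\alpha_{R_0}(\infty)$ is not conical.

\emph{Case 2: the limit is infinite for infinitely many values $R_0<R_1<\cdots$.} Then $t_{n,R_{k+1}}-t_{n,R_k}\to\infty$ for each $k$. Let $N',\delta$ be given by Lemma \ref{polygon}(b) for pentagons, and put $w=\delta+10$. Inductively choose $n_k$ so large that:
\begin{itemize}
\item $d_k:=t_{n_k,R_{k+1}}-t_{n_k,R_k}$ is at least $w$, and at least $5d_{k-1}$ if $k\ge1$;
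\item for $R\in\{R_k,R_{k+1}\}$, the segment $\sigma_{n_k,R}$ has length at least $w$ and is pointwise within $1$ of $\alpha_R$ on $[0,w]$.
\end{itemize}
Set $v_0=1$, $v_{k+1}=v_k\,g_{n_k,R_k}\,g_{n_k,R_{k+1}}^{-1}$ and $\rho_k=v_k\sigma_{n_k,R_k}$. Then $\rho_k(d_k+t)=v_{k+1}\sigma_{n_k,R_{k+1}}(t)$. Comparing with $v_{k+1}\alpha_{R_{k+1}}$ gives
\[d\big(\rho_k(d_k+t),\rho_{k+1}(t)\big)\le2\qquad(0\le t\le w).\]

Let $x_k=\rho_k(0)$, and let $y_k\in H\0$ be the other end of $\rho_k$. Lemma \ref{polygon}, applied to the triangle with vertices $x_k,\rho_k(d_k),x_{k+1}$, shows that $[x_k,x_{k+1}]$ is $N'$-Morse and has depth at least $R_k-\delta-2$. Its length is within $2$ of $d_k$. Since $d_k\ge10$, condition (ii) holds.

To check (i), let $z$ be either $x_{k+2}$ or $y_{k+1}$. Join $x_k$ to $z$ as follows: follow $\rho_k$ to $\rho_k(d_k+w)$, cross to $\rho_{k+1}(w)$, follow $\rho_{k+1}$ forward, and finish with a segment of length at most $2$. These four sides are $N$-Morse. The point $\rho_k(d_k)$ lies on the first of them, and is at distance at least $w-4>\delta$ from the other three. So it is within $\delta$ of $[x_k,z]$, and $(x_k\cdot z)_{x_{k+1}}\le\delta+2$.

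Proposition \ref{chainray}, with gauge $N'$ and $B=\delta+2$, now gives a non-conical limit point.
\end{proof}

We next turn one non-conical point into many. At each stage of a chain we choose between continuing along an escaping ray and crossing to a translate of it.

\begin{prop}\label{continuum}
If $\Lambda H$ contains a non-conical point $\xi$ with finite stabilizer, then it contains $2^{\aleph_0}$ non-conical points.
\end{prop}

\begin{proof}
Choose $N$-Morse segments $\sigma_n=[\0,h_n\0]$ converging to a ray $\gamma$ with $\gamma(\infty)=\xi$. Then $\depth(\gamma(t))\to\infty$. Let $N',\delta$ be given by Lemma \ref{polygon}(b) for $14$-gons, and put $w=\delta+2$.

\smallskip
\emph{Claim. For each $R\ge0$ there is $T$ such that $\gamma[T,\infty)$ has depth at least $R$ and the following holds. For each $t\ge T$ there are $u\in H$ with $u\xi\ne\xi$, and paths $\Pi,\Pi'$ ending at $u\gamma(T)$, each made of five $N$-Morse segments, such that}
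\begin{itemize}
\item \emph{$\Pi$ starts at $\gamma(t)$ and has depth at least $R$;}
\item \emph{$\Pi'$ starts at $\gamma(t+w)$, and $\Pi'\cup u\gamma$ misses $B_\delta(\gamma(t))$.}
\end{itemize}

Choose $T$ so that $\gamma[T,\infty)$ has depth at least $R+3$. For large $n$ we have $d(\sigma_n(T),\gamma(T))\le1$. Let $s_n$ be the first time after $T$ at which $\sigma_n$ has depth $R+1$. Since $\sigma_n\to\gamma$, we have $s_n\to\infty$.

Choose $k_n\in H$ with $k_n^{-1}\sigma_n(s_n)\in B_{R+1}(\0)$, so that $d(\0,k_n\0)\to\infty$. Pass to a subsequence along which these points of $B_{R+1}(\0)$ are pairwise within $1$. As the stabilizer of $\xi$ is finite, we may also assume that the points $k_n^{-1}\xi$ are distinct. Fix $m$ in the subsequence and put $u=k_nk_m^{-1}$, with $n>m$ large. Then $u\xi\ne\xi$. For $s\in\{t,t+w\}$ consider the path
\[\gamma(s)\sim\sigma_n(s)\longrightarrow\sigma_n(s_n)\sim u\sigma_m(s_m)\longrightarrow u\sigma_m(T)\sim u\gamma(T).\]
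Here $\sim$ denotes a segment of length at most $1$, and the arrows follow $\sigma_n$ and $u\sigma_m$. Both paths have depth at least $R$. Call them $\Pi$ and $\Pi'$.

The first two sides of $\Pi'$ are at distance at least $t+w-1$ from $\0$, so they miss $B_\delta(\gamma(t))$. The last three have total length bounded independently of $n$, and start at distance $s_n\to\infty$ from $\0$. Finally,
\[d(\0,u\gamma(r))\ge\max\{\depth(\gamma(r)),\ d(\0,u\0)-r\},\]
which tends to infinity with $n$, uniformly in $r$. So the claim holds for large $n$.

\smallskip
Let $T_k$ be the constant of the claim for $R=k$, and put $t_0=T_0$. Given $t_k\ge T_k$, let $u_k,\Pi_k,\Pi'_k$ be supplied by the claim. Choose $t_{k+1}\ge\max\{T_{k+1},t_k+w\}$ so that:
\begin{enumerate}
\item[(a)] $\Pi_k$ misses $B_\delta(u_k\gamma(t_{k+1}))$;
\item[(b)] both distances $d(\gamma(t_k),u\gamma(t_{k+1}))$, for $u\in\{1,u_k\}$, are positive and at least four times both such distances from the previous stage;
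\item[(c)] $d(\gamma(t_{k+1}),u_k\gamma(t_{k+1}))>C_k$, for a constant $C_k$ specified below that does not depend on $t_{k+1}$.
\end{enumerate}
Conditions (a) and (b) hold for all large $t_{k+1}$. Condition (c) holds for arbitrarily large $t_{k+1}$ because $u_k\xi\ne\xi$.

For $\varepsilon\in\{0,1\}^{\mathbb N}$ put $v_0=1$, $v_{k+1}=v_ku_k^{\varepsilon_k}$ and $x_k=v_k\gamma(t_k)$. We check that these points form a chain. Call a concatenation of at most six $N$-Morse segments a \emph{bridge}. The points $\gamma(t_k)$ and $u_k^{\varepsilon_k}\gamma(t_{k+1})$ are joined by a bridge of depth at least $k$, namely $\gamma[t_k,t_{k+1}]$ or $\Pi_k*u_k\gamma[T_k,t_{k+1}]$. Hence $[x_k,x_{k+1}]$ is $N'$-Morse and has depth at least $k-\delta$. Condition (ii) follows from (b).

Fix $k\ge1$. Let $y_k=v_kh_n\0$, with $n$ so large that $\sigma_n$ is longer than $t_k+w$ and pointwise within $1$ of $\gamma$ on $[0,t_k+w]$. Then $[x_k,y_k]$ is $N'$-Morse. We have the following bridges, all missing $B_\delta(x_k)$.
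\begin{itemize}
\item A bridge from $x_{k-1}$ to $v_k\gamma(t_k-w)$. It is the $v_{k-1}$-translate of $\gamma[t_{k-1},t_k-w]$ or of $\Pi_{k-1}*u_{k-1}\gamma[T_{k-1},t_k-w]$. Here we use (a).
\item A bridge from $v_k\gamma(t_k+w)$ to $x_{k+1}$. It is the $v_k$-translate of $\gamma[t_k+w,t_{k+1}]$ or of $\Pi_k'*u_k\gamma[T_k,t_{k+1}]$.
\item A bridge from $v_k\gamma(t_k+w)$ to $y_k$, which crosses to $v_k\sigma_n(t_k+w)$ and follows $v_k\sigma_n$.
\end{itemize}
For $z\in\{x_{k+1},y_k\}$, two of these bridges form a polygon with $v_k\gamma[t_k-w,t_k+w]$ and $[x_{k-1},z]$, with at most $14$ sides. By slimness, $[x_{k-1},z]$ meets $B_\delta(x_k)$. So $(x_{k-1}\cdot z)_{x_k}\le\delta$.

Proposition \ref{chainray} gives an $N''$-Morse ray $\beta_\varepsilon$ from $x_0=\gamma(t_0)$ which passes within $\delta''$ of every $x_k$ and ends at a non-conical limit point. The constants $N'',\delta''$ depend only on $N$.

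Suppose that $\varepsilon$ and $\varepsilon'$ first differ at $k$, and that $\beta_\varepsilon$ and $\beta_{\varepsilon'}$ are asymptotic. By Lemma \ref{rays}(a) they are pointwise within $c=c(N'')$ of each other. One passes within $\delta''$ of $v_k\gamma(t_{k+1})$, and the other within $\delta''$ of $v_ku_k\gamma(t_{k+1})$. The distances from $x_0$ to these two points differ by at most $A=d(x_0,v_k\0)+d(x_0,v_ku_k\0)$. Hence
\[d(\gamma(t_{k+1}),u_k\gamma(t_{k+1}))\le A+4\delta''+c.\]
We take $C_k$ to be the maximum of the right side over the finitely many possible $v_k$. This contradicts (c), so the points $\beta_\varepsilon(\infty)$ are distinct.
\end{proof}

\begin{lemma}\label{stabilizer}
If the action is uniformly proper, every non-conical point of $\partial X$ has finite stabilizer.
\end{lemma}

\begin{proof}
Let $\gamma$ be an $N$-Morse ray from $\0$ to a non-conical point $\xi$. By Lemma \ref{rays}(b), each $u$ fixing $\xi$ has a shift $\tau(u)$ with $d(u\gamma(t),\gamma(t+\tau(u)))\le c$ for large $t$. If all $|\tau(u)|\le c$, then any finite subset of the stabilizer moves $\gamma(t)$ by at most $2c$ for large $t$. Uniform properness then shows that the stabilizer is finite.

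Otherwise, inverting if necessary, we find $u$ fixing $\xi$, $\tau>c$ and $t_0$ with $d(u\gamma(t),\gamma(t+\tau))\le c$ for $t\ge t_0$. By induction $d(u^j\gamma(t),\gamma(t+j\tau))\le jc$, so
\begin{equation}\label{drift}
d(\0,u^j\gamma(t))\ge t+j(\tau-c)\qquad(t\ge t_0,\ j\ge0).
\end{equation}
Put $x=\gamma(t_0)$. Then $d(x,u^jx)\ge j(\tau-c)$. So the concatenation of the segments $u^i[x,ux]$, for $0\le i<j$, is a $\lambda$-path with $\lambda$ independent of $j$. Its depth is bounded independently of $j$.

The triangles with sides $\gamma[t_0,\infty)$, $u^j\gamma[t_0,\infty)$ and $[x,u^jx]$ are uniformly Morse and uniformly slim. By Lemma \ref{fellow}, the segments $[x,u^jx]$ have uniformly bounded depth. By \eqref{drift} and slimness, each point of $\gamma[t_0,\infty)$ is uniformly close to $[x,u^jx]$ once $j$ is large. So $\gamma$ has bounded depth, a contradiction.
\end{proof}

\section{The domain of discontinuity}

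Here we finish the proof of Theorem \ref{main}. The definition of $\Lambda H$ allows a point of one stratum to be approached only through a much larger stratum. We first show that this does not happen at conical points.

\begin{lemma}\label{recur}
For each $N$ there are $N',\delta$ with the following property. If $\alpha$ is an $N$-Morse ray from $\0$ with conical endpoint, then there are $N'$-Morse segments $[\0,y_i]$, with $y_i\in H\0$, such that each point of $\alpha$ is within $\delta$ of $[\0,y_i]$ for all large $i$. In particular $y_i\to\alpha(\infty)$, and $\alpha(\infty)\in\Lambda H$.
\end{lemma}

\begin{proof}
Choose $t_i\to\infty$ and $g_i\in H$ such that the points $g_i^{-1}\alpha(t_i)$ are bounded. We may assume they are pairwise within $1$. Put $y_i=g_ig_1^{-1}\0$. The segment $g_ig_1^{-1}\alpha[0,t_1]$ joins $y_i$ to a point within $1$ of $\alpha(t_i)$. Together with $\alpha[0,t_i]$, a side of length at most $1$, and $[\0,y_i]$, it forms a quadrilateral with three $N$-Morse sides. Two of these stay within $t_1+1$ of $\alpha(t_i)$. Now apply Lemmas \ref{polygon} and \ref{converge}(a).
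\end{proof}

\begin{prop}\label{uniform}
Suppose $H$ is Morse quasiconvex. Then $\Lambda H$ is closed. For each $N$ there is $R(N)$ such that every $N$-Morse ray from a point of $H\0$ to a point of $\Lambda H$ has depth at most $R(N)$.
\end{prop}

\begin{proof}
Each point of $\Lambda H$ is represented by a limit of uniformly Morse segments with endpoints in $H\0$. These have bounded depth, so the point is conical. After a translation, Lemma \ref{recur} and Morse quasiconvexity for $N'$ give $R(N)$. The same lemma shows that $\Lambda H\cap\Xb^N$ is the intersection of $\partial X\cap\Xb^N$ with the closure of $H\0\cap\Xb^{N'}$. So $\Lambda H$ is closed.
\end{proof}

\begin{lemma}\label{hull}
Let $p_n$ lie on uniformly Morse segments $[a_n,b_n]$ with $a_n,b_n\in H\0$. If $p_n\to\xi\in\partial X$, then $\xi\in\Lambda H$.
\end{lemma}

\begin{proof}
The points $p_n$ lie in a common stratum, so by Lemma \ref{polygon} the points $a_n,b_n$ do too, and the triangles $\0,a_n,b_n$ are uniformly slim. After relabeling, $d(p_n,[\0,a_n])$ is bounded. Then $a_n\to\xi$ by Lemma \ref{converge}(a).
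\end{proof}

\begin{prop}\label{discontinuous}
For every compact $K\subseteq X\cup\Omega$, the set $\{h\in H:hK\cap K\ne\emptyset\}$ is finite.
\end{prop}

\begin{proof}
Suppose there are distinct $h_n$ and points $x_n,y_n\in K$ with $y_n=h_nx_n$. Since $K$ lies in a stratum, the triangles with sides $[\0,y_n]$, $h_n[\0,x_n]$ and $[\0,h_n\0]$ are uniformly Morse and uniformly slim. So the midpoint of $[\0,h_n\0]$ is uniformly close to one of the other two sides. Replacing $(h_n,x_n,y_n)$ by $(h_n^{-1},y_n,x_n)$ where necessary, we may assume this side is $[\0,y_n]$. A subsequence of $h_n\0$ converges to some $\xi\in\Lambda H$, and $y_n\to\xi$ along it by Lemma \ref{converge}(a). Thus $\xi\in K\cap\Lambda H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A compact set $C\subseteq\Lambda H$ lies in a stratum. So $(1)\Rightarrow(2)$ follows from Proposition \ref{uniform} for rays, and then from Lemma \ref{rays}(c) for lines. Taking $C$ to be a point gives $(2)\Rightarrow(3)$, and $(3)\Rightarrow(1)$ is Theorem \ref{escape}. For uniformly proper actions, $(3)\Leftrightarrow(5)$ follows from Proposition \ref{continuum} and Lemma \ref{stabilizer}. Closedness and proper discontinuity are Propositions \ref{uniform} and \ref{discontinuous}. It remains to treat (4).

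$(1)\Rightarrow(4)$. It suffices to take $C=\Xb^N$. Let $N',\delta$ be given by Lemma \ref{polygon}(b) for quadrilaterals, allowing one ideal vertex. Put $R=R(N')+\delta+1$, with $R(N')$ from Proposition \ref{uniform}. Let $E\subseteq\Xb$ be the set of terminal endpoints of $N$-Morse geodesics that start in $H\0$ and pass through a point $p$ with $d(\0,p)=\depth(p)=R$. By Lemma \ref{polygon}, $E$ lies in a stratum. So $K=\overline E\cup B_R(\0)$ is compact.

Let $x\in\Xb^N\setminus\Lambda H$, and let $[\0,x]$ be $N$-Morse. If this geodesic reaches depth $R$, then $x\in HE$. Otherwise it is a segment, since by Lemma \ref{recur} a ray of bounded depth would end in $\Lambda H$. In that case $x\in HB_R(\0)$. Hence $\Xb^N\setminus\Lambda H\subseteq HK$.

Suppose that $\xi\in K\cap\Lambda H$. Then $\xi$ is a limit of endpoints of geodesics $\tau_n$ as in the definition of $E$. Say $\tau_n$ starts at $a_n\in H\0$, and parametrize it so that $\tau_n(0)=p_n$ is the given point of depth $R$. Along a subsequence, the parts of the $\tau_n$ after $p_n$ converge to an $N$-Morse ray $\alpha$. By Lemma \ref{converge}(b), $\alpha(\infty)=\xi$.

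Put $T=\delta+2$, and fix $n$ so large that $\tau_n$ is pointwise within $1$ of $\alpha$ on $[0,T]$. Consider the quadrilateral with sides
\[[a_n,\tau_n(T)]\subseteq\tau_n,\qquad[\tau_n(T),\alpha(T)],\qquad\alpha[T,\infty),\qquad[a_n,\xi].\]
The first three are $N$-Morse. So $[a_n,\xi]$ is $N'$-Morse, and has depth at most $R(N')$. The point $p_n$ lies on the first side, at distance at least $T-1>\delta$ from the second and third. Hence it is within $\delta$ of $[a_n,\xi]$, and $R=\depth(p_n)\le R(N')+\delta$. This contradiction shows that $K\subseteq X\cup\Omega$.

$(4)\Rightarrow(1)$. Suppose there are $N$-Morse segments with endpoints in $H\0$ containing points $p_n$ with $\depth(p_n)\to\infty$. Translate the segments to start at $\0$, so that $p_n\in\Xb^N$. Take $K$ from (4) for $C=\Xb^N$. After a further translation, $p_n\in K$. A subsequence converges to a point of $K\cap\partial X$, and this point lies in $\Lambda H$ by Lemma \ref{hull}. This contradicts $K\subseteq X\cup\Omega$.
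\end{proof}

\begin{remark}\label{honest}
Suppose the orbit map is stable and $X\cup\Omega=HK$ for a single compact set $K$. Both $H\0$ and $K$ lie in a stratum, so by Lemma \ref{polygon} all of $X$ does. Then all triangles are uniformly slim, and $X$ is hyperbolic. So outside the hyperbolic setting, the compact set in (4) has to depend on the stratum.
\end{remark}

\section{Limit set conditions for stability}

We now prove Theorems \ref{dichotomy} and \ref{stability}. There are uncountably many gauges, so the strata do not lend themselves to a Baire category argument. We use instead the sets
\[A_{L,D}=\{\xi\in\partial X:\text{some ray from $\0$ to $\xi$ has }\mu_L\le D\}.\]
For each fixed $L$, countably many of these cover $\partial X$. Lemma \ref{polygon}(a) lets us work with a single $L$.

\begin{prop}\label{approx}
Suppose $H\0$ lies in no stratum. Then there is $L$ such that, for every $D$, each $\xi\in\Lambda H$ is a limit within some stratum of points of $\Lambda H\setminus A_{L,D}$.
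\end{prop}

\begin{proof}
Fix a geodesic $[\0,g\0]$ for each $g\in H$. By hypothesis, $\mu_{L_1}([\0,g\0])$ is unbounded for some $L_1\ge L_0$. Put $L=12^5L_1$.

Given $\xi\in\Lambda H$, choose $N$-Morse segments $[\0,h_n\0]$ converging to a ray $\alpha$ with $\alpha(\infty)=\xi$. We may assume that $D\ge N(L)$. After passing to a subsequence, $h_n^{-1}\0$ converges to some $\xi^-\in\Xb^N\cap\partial X\subseteq A_{L,D}$.

Let $g\in H$, and let $h$ be $1$ or one of the $h_n$. Suppose $hg\xi\in A_{L,D}$, as witnessed by a ray $\beta$. By Lemma \ref{rays}(b), the rays $\beta$ and $hg\alpha$ are joined by a segment of length at most $c=c(N)$. This segment forms a pentagon with initial parts of the two rays, $[\0,h\0]$ and $h[\0,g\0]$. All sides but the last have $\mu_L\le\max\{D,c\}$. By Lemma \ref{polygon}(a), $\mu_{L_1}([\0,g\0])\le D'$, where $D'$ is independent of $g$ and $h$.

Fix $g$ with $\mu_{L_1}([\0,g\0])>D'$. Then $\eta=g\xi$ and all the points $\xi_n=h_n\eta$ lie in $\Lambda H\setminus A_{L,D}$. In particular $\eta\ne\xi^-$. Let $\gamma$ be a ray from $\0$ to $\eta$. By Lemma \ref{converge}(a),
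\[d(\0,h_n\gamma)=d(h_n^{-1}\0,\gamma)\to\infty.\]
The triangles with sides $[\0,h_n\0]$, $h_n\gamma$ and $[\0,\xi_n]$ are Morse and slim, uniformly in $n$. So the $\xi_n$ lie in a common stratum, and longer and longer initial parts of $[\0,h_n\0]$ are uniformly close to $[\0,\xi_n]$. By Lemma \ref{converge}(a), $\xi_n\to\xi$.
\end{proof}

We need two facts about the Cashen--Mackay topology \cite[Sections 5 and 7]{CM}. First, it is Hausdorff and coarser than the direct limit topology. Second, each $\xi\in\partial X$ has a representative ray $\alpha$ from $\0$ and a constant $\kappa$ with the following property: for every $r$, there is a neighborhood of $\xi$ such that all geodesic rays from $\0$ to points of it meet $\Nhbd_\kappa(\alpha[r,\infty))$. The second fact is the geodesic case of the condition defining their basic neighborhoods.

\begin{lemma}\label{closed}
Each $A_{L,D}$ is closed in both topologies.
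\end{lemma}

\begin{proof}
Let $\xi$ lie in the Cashen--Mackay closure of $A_{L,D}$, with $\alpha,\kappa$ as above. For each $r$ there is a ray $\beta_r$ from $\0$ with $\mu_L(\beta_r)\le D$ which meets $\Nhbd_\kappa(\alpha[r,\infty))$. By Lemma \ref{rays}(a), a subsequential limit of the $\beta_r$ is asymptotic to $\alpha$. This limit has $\mu_L\le D$, so $\xi\in A_{L,D}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Suppose $H\0\subseteq\Xb^N$. Then $\Lambda H$ is the set of boundary points in the closure of $H\0$, so it is compact. Accumulation rays are limits of uniformly Morse segments, so they are Morse. Thus (1) implies (2) and (4). A nonempty compact Hausdorff space is not meagre in itself, so (2) implies (3).

Now suppose (1) fails, and take $L$ from Proposition \ref{approx}. By that proposition and Lemma \ref{closed}, each $A_{L,D}\cap\Lambda H$ is closed and has empty interior in $\Lambda H$, in either topology. These sets cover $\Lambda H$ as $D$ ranges over $\mathbb N$. So (3) fails.

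Suppose finally that (1) fails and (4) holds. The space $\mathcal E$ of accumulation rays is compact and metrizable. For $\xi\in\Lambda H$, the subset $\mathcal E_\xi$ of rays ending at $\xi$ is nonempty, and it is closed by Lemma \ref{rays}(a). By Zorn's lemma there is a minimal closed set $\mathcal E'\subseteq\mathcal E$ that meets every $\mathcal E_\xi$.

By (4), the closed sets $\{\mu_L\le D\}$ with $D\in\mathbb N$ cover $\mathcal E'$. By Baire's theorem, one of them contains a nonempty relatively open set $U\subseteq\mathcal E'$. By minimality, $\mathcal E'\setminus U$ misses some $\mathcal E_\xi$. Take $\xi_n\in\Lambda H\setminus A_{L,D}$ converging to $\xi$, and choose $\beta_n\in\mathcal E'\cap\mathcal E_{\xi_n}$. Then $\beta_n\notin U$. A subsequential limit of the $\beta_n$ therefore lies in $\mathcal E'\setminus U$ and ends at $\xi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
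By Lemma \ref{stablelemma}, (1) says that $H$ is Morse quasiconvex and that $H\0$ lies in a stratum. Since $H$ is infinite, the latter implies that $\Lambda H\ne\emptyset$ and that every accumulation ray ends in $\Lambda H$. So Theorems \ref{main} and \ref{dichotomy} show that (1) implies all the other conditions. They also show that (1) follows from (3), from (5), and from the weakened form of (3) when the action is uniformly proper.

Assume (2). Accumulation rays exist because $H$ is infinite, so $\Lambda H\ne\emptyset$ by Lemma \ref{recur}. By Theorem \ref{dichotomy}, $\Lambda H$ is non-meagre. Every point of $\Lambda H$ is represented by an accumulation ray, so (3) holds.

Assume (4). By Theorem \ref{dichotomy}, the geodesics between orbit points are uniformly Morse, and we can argue as in \cite{Swe,Gar}. If $H$ is not Morse quasiconvex, these geodesics contain points $p_n$ whose depth tends to infinity. Translate so that $\depth(p_n)=d(\0,p_n)$. The $p_n$ lie in a common stratum by Lemma \ref{polygon}, so a subsequence of $[\0,p_n]$ converges to a Morse ray $\alpha$. This ray satisfies $\depth(\alpha(t))=t$ for all $t$. By Lemma \ref{hull}, $\alpha(\infty)$ lies in $\Lambda H$, and it is not horospherical. This contradiction proves (1).
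\end{proof}

\section{Applications and examples}

We first let a group act on its own Cayley graph. The next statement extends the compactness criterion in \cite[Theorem 10.1]{CM}.

\begin{cor}
The Morse boundary of a finitely generated, non-hyperbolic group $G$ is meagre in itself in both topologies.
\end{cor}

\begin{proof}
Here $\Lambda G=\partial G$. If this set is non-meagre, then $G$ lies in a stratum by Theorem \ref{dichotomy}. So $G$ is hyperbolic by Lemma \ref{polygon}.
\end{proof}

Now let $S$ be a connected orientable finite type surface of complexity at least two. Durham and Taylor \cite[Theorem 1.1]{DT} proved that the stable subgroups of $\mathrm{Mod}(S)$ are exactly the convex cocompact ones. The action of any subgroup on a Cayley graph of $\mathrm{Mod}(S)$ is uniformly proper, so Theorem \ref{stability} gives the following.

\begin{cor}
An infinite subgroup $H<\mathrm{Mod}(S)$ is convex cocompact if and only if its limit set in the Morse boundary of $\mathrm{Mod}(S)$ is non-meagre and has fewer than $2^{\aleph_0}$ non-conical points.
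\end{cor}

We close with examples concerning the hypotheses. By Lemma \ref{stablelemma}, every undistorted subgroup satisfies the conditions of Theorem \ref{main}. This includes the subgroup $\mathbb Z^2*\mathbb Z<\mathbb Z^2*\mathbb Z*\mathbb Z$ considered in \cite{CD,Gar}, which is not stable. So non-meagreness cannot be dropped from Theorem \ref{stability}. The action of $\mathrm{PSL}_2(\mathbb Z)$ on $\mathbb H^2$ has a countably infinite set of non-conical limit points. So uniform properness is needed in Theorem \ref{main}(5).

\begin{example}\label{horoexample}
Horospherical points cannot replace conical points in Theorem \ref{main}. Let $X$ be the standard Cayley graph of $\mathbb Z^2*\mathbb Z=\langle a,b\rangle*\langle c\rangle$. Let $H$ be the kernel of the homomorphism $\varphi$ to $\mathbb Z$ with $\varphi(a)=1$ and $\varphi(b)=\varphi(c)=0$. A vertex $g$ has depth $|\varphi(g)|$.

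Edges labeled $c$ separate $X$, while long segments in $\mathbb Z^2$ have detours of linear length. So a family of geodesics is uniformly Morse exactly when its subsegments in cosets of $\langle a,b\rangle$ have bounded length. A Morse ray therefore crosses infinitely many edges labeled $c$, and the depth does not grow across these. Hence every point of $\partial X$ is horospherical.

However, the ray $(ac)^\infty$ is the limit of the uniformly Morse segments $(ac)^n(a^{-1}c)^n$, which end in $H$. Its depth tends to infinity, so it ends at a non-conical limit point.
\end{example}

\begin{example}
No exceptional set can be allowed in Theorem \ref{stability}(4). Restrict $\varphi$ to the free group $F=\langle a,c\rangle$, acting on its Cayley tree. The kernel is not finitely generated, and its limit set is the compact set $\partial F$. The only non-horospherical points are the countably many reduced words ending in $a^{\infty}$ or $a^{-\infty}$.
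\end{example}

\end{document}
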